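\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\title{\bf Time transfer between uncontrolled quantum systems\\ with probability close to one}
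\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Trillo, Dive and Navascu\'es showed in 2020 that, among $n$ identical $d$-level systems with unknown dynamics, one can be made to evolve $n$ times faster than usual while the others stand still. Their protocols are exact but rarely succeed, and in 2023 they asked for efficient ones, even just for qubits. We prove that, for generic dynamics and for all $n$ and $d$, every time translation that is possible at all can be performed exactly with probability arbitrarily close to one, at the price of a bounded delay. For every mixing interaction, we then determine the speeds compatible with a success probability tending to one. The largest is $(n+K)/(K+1)$, where $K$ is the total dimension of the degenerate eigenspaces of the free evolution. Without mixing, no speed-up is compatible with such a probability.
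\end{abstract}

{\small
\tableofcontents
}

\section{Introduction}\label{sec:introduction}

A quantum system is \emph{uncontrolled} when neither its free evolution nor its interaction with the laboratory is known. It was discovered in~\cite{navascues} that such a system can be returned exactly to a past state, by a heralded experiment that depends only on its dimension $d$. The article~\cite{tdn1} passed to ensembles of $n$ identical systems and found which time translations have a nonzero chance of success. Asymptotically, an experiment of duration $L$ can make the systems evolve for times $t_1,\dots,t_n$ if, and only if,
\begin{equation}\label{eq:region}
\kappa(t):=\sum_{t_j>0}t_j+(d-1)\sum_{t_j<0}|t_j|\ \le\ nL\,.
\end{equation}
The extreme case $t=(nL,0,\dots,0)$ is called \emph{time transfer}. For two qubits, the average probability of success reported in~\cite{tdn1} is $0.02\%$. A single qubit, by contrast, can be rewound at the optimal speed with probability arbitrarily close to one~\cite{tdn2}, and this protocol has been realized with photons~\cite{schiansky}. The conclusion of~\cite{tdn2} asks about higher dimensions and poses the problem of finding efficient time translations for ensembles, with time transfer between qubits as the first case.

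The present work solves the problem for ensembles, in every dimension. For generic dynamics, we show that the whole region~\eqref{eq:region} can be reached with probability $1-\varepsilon$, after an additional time that does not depend on $t$ (Theorem~\ref{thm:simple}). Here generic means that the interaction is mixing and that the free evolution has simple spectrum. Both conditions turn out to be necessary for time transfer at full speed (Corollary~\ref{cor:transfer}). For an arbitrary spectrum and a mixing interaction, we characterize the ratios $t/L$ that are compatible with a probability tending to one (Theorem~\ref{thm:rates}). In particular, if the eigenvalues have multiplicities $k_1,k_2,\dots$, one system can be translated at speed $\rho$ while the others stand still exactly when
\[
-\frac{n}{D-1}\ \le\ \rho\ \le\ \frac{n+K}{K+1}\,,\qquad D=\sum_ik_i^2\,,\quad K=\sum_{k_i\ge2}k_i
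\]
(Theorem~\ref{thm:speed}). The upper limit comes from optimal cloning~\cite{werner,keylwerner}. As in the high-probability result of~\cite{tdn2}, the unknown operations are assumed to be unitary, so the loss of probes is not covered. We make no attempt to estimate the constants.

The paper has the following structure. Section~\ref{sec:protocols} sets up the model. Section~\ref{sec:tools} adapts four known techniques to it. Section~\ref{sec:simulation} contains the main construction: an exact circuit for a fully controlled ensemble is converted into an exact protocol for an uncontrolled one, with a bounded delay and an arbitrarily small loss of probability. This is applied to simple spectra in Section~\ref{sec:simple} and to arbitrary spectra in Section~\ref{sec:rates}. Section~\ref{sec:applications} derives the speed limits for time transfer.

\section{Protocols and time translations}\label{sec:protocols}

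We describe here the experiments under consideration. The integers $d\ge2$, $n\ge1$ and $m\ge1$ are fixed throughout, and all Hilbert spaces have finite dimension.

\subsection{Protocols}

The $n$ \emph{targets} have state space $\HH=(\C^d)^{\otimes n}$, of dimension $h=d^n$. We endow $\MM=\operatorname{End}(\HH)$ with the inner product $\tr(A^*B)/h$ and denote its norm by $\|\cdot\|_2$. The symbol $\|\cdot\|$ stands for the norm of a vector or for the operator norm. For $A\in M_d(\C)$, we write $A^{(j)}$ for $A$ acting on the $j$th target. Matrix units are denoted by $E_{ab}$.

Time is divided into equal steps. During a step, each target either evolves freely, by an unknown unitary $W$, or meets an $m$-level probe and evolves with it by an unknown unitary $V$ of $\C^m\otimes\C^d$. The laboratory makes this choice coherently. Thus, with $\mathcal{C}=\C\oplus\C^m$, one step applies
\[
\Xi(y)=(W\oplus V)^{\otimes n}\quad\text{on}\quad\mathcal{C}^{\otimes n}\otimes\HH\,,\qquad y=(W,V)\,.
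\]
This is the scattering set-up of~\cite{tdn1} with lossless probes. For $m=1$ one has two unknown unitaries of $\C^d$, as in~\cite{tdn2}. We let $X$ be the space of all pairs of complex matrices of these sizes, and $X_u$ the Zariski dense subset of unitary pairs.

\begin{definition}
A \emph{protocol} of duration $L$ from a space $E$ to a space $E'$ is a function on $X$ of the form
\[
P(y)=A_L\,\Xi(y)\,A_{L-1}\cdots A_1\,\Xi(y)\,A_0\ :\ E\otimes\HH\longrightarrow E'\otimes\HH\,.
\]
The $A_\tau$ are contractions between laboratory spaces, independent of $y$ and acting trivially on $\HH$. Each intermediate laboratory space has $\mathcal{C}^{\otimes n}$ as a tensor factor.
\end{definition}

A contraction is the successful branch of a heralded operation. Random choices and adaptive measurements are included, by keeping their outcomes in the laboratory space.

The \emph{letters} are $W$ and the $m^2$ blocks $V_{ab}\in M_d(\C)$ of $V$. A \emph{word} is a product of letters, and an \emph{$n$-word} of length $\ell$ is a tensor product of $n$ words of length $\ell$. The group $GL_d(\C)$ acts on $X$ by conjugating all letters.

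\begin{remark}\label{rmk:closure}
The following properties will be used repeatedly.
\begin{enumerate}
\item Compositions of protocols are protocols. So are direct sums, and therefore convex combinations, of protocols having the same duration.
\item Every $n$-word is a protocol, as one sees by preparing and post-selecting basis vectors of $\mathcal{C}^{\otimes n}$. Hence a sum $\sum_wB_w\otimes w(y)$ over $n$-words of one length is a protocol whenever $\sum_w\|B_w\|\le1$.
\item Every protocol is a corner of one in which all the $A_\tau$ are unitary: embed the laboratory spaces in a common one and dilate each $A_\tau$ with a fresh qubit. In particular, $P$ can be completed by a failure branch $P'$ to a protocol with output space $E'\oplus E''$ that is isometric on $X_u$.
\end{enumerate}
\end{remark}

\subsection{Translations and rates}

For $t\in\Z^n$ and $U\in GL_d(\C)$, we set $U^{[t]}=U^{t_1}\otimes\dots\otimes U^{t_n}$. We also write $\bW=W^{\otimes n}$.

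\begin{definition}
A protocol $P$ from $\C$ to $E'$ is a \emph{translation by $t$} if
\begin{equation}\label{eq:sound}
P(y)=\gamma(y)\otimes W^{[t]}\qquad\text{for all }y\in X_u\,,
\end{equation}
with $\gamma(y)\in E'$. Its \emph{probability of success} is $p(y)=\|\gamma(y)\|^2$.
\end{definition}

In other words, whenever success is announced the translation is exact, whatever the dynamics and the initial state. By Zariski density, \eqref{eq:sound} extends to all $y\in X$ with $W$ invertible. The necessity of~\eqref{eq:region} is due to~\cite{tdn1}; in our discrete setting the proof is short.

\begin{proposition}\label{prop:bound}
If a translation by $t$ of duration $L$ has $p\not\equiv0$, then $\kappa(t)\le nL$.
\end{proposition}

\begin{proof}
Take $y\in X_u$ with $\gamma(y)\ne0$ and $W$ diagonal. Keep $V$ fixed and let $W=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ vary. A nonzero coordinate $\gamma_1$ of $\gamma$ is a Laurent polynomial, and each product $\gamma_1\prod_j\lambda_{a_j}^{t_j}$ is a polynomial of degree at most $nL$. Put $T=\sum_{t_j<0}|t_j|$. If we choose $a_j=a$ exactly for those $j$ with $t_j<0$, we see that $\lambda_a$ has exponent at least $T$ in every monomial of $\gamma_1$. Therefore $nL\ge dT+\sum_jt_j=\kappa(t)$.
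\end{proof}

\begin{definition}
A \emph{rate} $r\in\R^n$ is \emph{attainable} at $y\in X_u$ if there are translations by $t_\nu$, of durations $L_\nu\to\infty$, such that $t_\nu/L_\nu\to r$ and $p_\nu(y)\to1$.
\end{definition}

The attainable rates form a closed set.

\subsection{Mixing pairs}

\begin{definition}
A pair $y\in X_u$ is \emph{mixing} if every $Z\in M_d(\C)$ that satisfies $aZ=\omega Za$, for some $\omega$ of modulus one and all letters $a$, is scalar.
\end{definition}

\begin{remark}\label{rmk:nonmixing}
If $y$ is not mixing, then one of the following holds:
\begin{enumerate}
\item a nontrivial orthogonal projection commutes with all letters;
\item there are a unitary $Z$ and $\omega\ne1$ such that $Z^{-1}aZ=\omega a$ for all letters $a$.
\end{enumerate}
Indeed, conjugation by the unitary $W\oplus V$ multiplies $1\otimes Z$ by $\omega$, so $Z^*Z$ commutes with all letters. If the first alternative fails, then $Z$ is a multiple of a unitary, and $\omega\ne1$ because the spectral projections of $Z$ do not all commute with the letters. Note that the second alternative forces every letter to be traceless.
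\end{remark}

The name refers to the unital channel $\mathcal{E}_y(A)=\frac1{m+1}\sum_aaAa^*$, where $a$ runs over the letters. The next lemma is a case of the theory of primitive channels~\cite{wielandt}.

\begin{lemma}\label{lemma:mixing}
As $\ell\to\infty$, the powers $\mathcal{E}_y^\ell$ converge to $A\mapsto\frac{\tr A}{d}1$, uniformly on compact sets of mixing pairs.
\end{lemma}

\begin{proof}
The operator $1\otimes\mathcal{E}_y(A)$ is the Hilbert--Schmidt orthogonal projection of $(W\oplus V)(1\otimes A)(W\oplus V)^*$ onto $1\otimes M_d(\C)$. Thus $\mathcal{E}_y$ is a contraction. If $\mathcal{E}_y(Z)=\omega Z$ with $|\omega|=1$, the projection loses no norm, so $aZ=\omega Za$ for all letters. At a mixing pair, the restriction of $\mathcal{E}_y$ to traceless matrices therefore has spectral radius less than one. Some power of it has norm less than $1/2$, and this persists in a neighborhood.
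\end{proof}

\section{Operations available at a mixing pair}\label{sec:tools}

This section collects four tools. The first one moves the state of the targets to the laboratory by repeated interactions, in the manner of~\cite{burgarth}. Let $E_\ell$ have an orthonormal basis indexed by the formal $n$-words of length $\ell$, and set
\[
Q_\ell(y)=(m+1)^{-n\ell/2}\sum_w\ket w\otimes w(y)\,.
\]
This protocol is obtained by feeding half of a maximally entangled state to each copy of $\mathcal{C}$ at each step. It is isometric on $X_u$. Let $\Omega=h^{-1/2}\sum_a\ket a\ket a\in\HH\otimes\HH$.

\begin{lemma}\label{lemma:storage}
Let $\KK$ be a compact set of mixing pairs and let $0<\eta<1$. For all large $\ell$ and all $y\in\KK$:
\begin{enumerate}
\item the values at $y$ of the $n$-words of length $\ell$ span $\MM$;
\item there is a contraction $B:E_\ell\to\HH\otimes\HH$, depending on $y$, such that $BQ_\ell(y)\psi=(1-\eta)\,\psi\otimes\Omega$ for all $\psi\in\HH$. Here the targets hold the second half of $\Omega$.
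\end{enumerate}
\end{lemma}

\begin{proof}
Define $\theta:E_\ell\to\MM$ by $\theta\ket w=(m+1)^{-n\ell/2}w(y)$. Up to normalization, $\theta\theta^*$ is the Choi matrix of $(\mathcal{E}_y^\ell)^{\otimes n}$. By Lemma~\ref{lemma:mixing}, it converges uniformly to $h^{-2}$ times the identity. Hence $\theta\theta^*\ge(1-\eta)^2h^{-2}$ for large $\ell$, which proves the first statement.

The map $\iota:\HH\otimes\HH\to\MM$ given by $\ket b\ket a\mapsto h^{-1/2}E_{ab}$ has norm $h^{-1}$. The second statement amounts to $\theta B^{\mathsf T}=(1-\eta)\iota$. This equation is solved by the contraction $B^{\mathsf T}=(1-\eta)\theta^*(\theta\theta^*)^{-1}\iota$.
\end{proof}

\begin{remark}\label{rmk:generic}
Conversely, suppose that the words of some length $\ell$ span $M_d(\C)$. Then $aZ=\omega Za$ gives $AZ=\omega^\ell ZA$ for all $A$, so $y$ is mixing. It follows that the mixing pairs for which $W$ has simple spectrum form a Zariski open subset of $X_u$. By Remark~\ref{rmk:nonmixing}, it contains every pair where $W$ is diagonal with distinct entries, $\tr W\neq0$, and $V$ is a cyclic shift of the basis of $\C^d$. Its complement therefore has measure zero.
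\end{remark}

The second tool provides arbitrary gates at one given pair. It rests on oblivious amplitude amplification~\cite{berry}.

\begin{lemma}\label{lemma:gates}
Let $y$ be mixing, let $E,E'$ be laboratory spaces and let $0<\eta<1$. For all large $\ell$ and every contraction $G:E\otimes\HH\to E'\otimes\HH$, there is a protocol $P$ of duration $\ell$ with $P(y)=(1-\eta)G$.
\end{lemma}

\begin{proof}
By passing to corners, we may assume $E=E'$. For a laboratory space $F$, let $\Gamma_\ell(F)$ consist of the operators $\bW^{-\ell}P(y)$, with $P$ a protocol of duration $\ell$ from $F$ to $F$. These sets are convex, and they increase with $\ell$ because we can append a free step. Let $\Gamma(F)$ be the closure of their union.

Take $P,P'$ of durations $\ell,\ell'$, and $N\ge\ell'$ with $\bW^N$ close to $1$. Then $\bW^{-\ell-N}P(y)\bW^{N-\ell'}P'(y)$ belongs to $\Gamma_{\ell+N}(F)$ and is close to $\bW^{-\ell}P(y)\bW^{-\ell'}P'(y)$. Thus $\Gamma(F)$ is closed under products. Its unitary elements form a closed subsemigroup of a compact group, hence a group.

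Let $G$ be unitary. By Lemma~\ref{lemma:storage} and Remark~\ref{rmk:closure}, we have $(\sin\alpha)G\in\Gamma_\ell(E)$ for some $\ell$ and some $\alpha=\pi/(4k+2)$ with $k\ge1$. Moreover, this operator is the compression to $E\otimes\HH$ of a unitary $S\in\Gamma_\ell(F)$, for some $F\supseteq E$. Let $R$ be the reflection of $F$ that fixes $E$. For a unit vector $\psi\in E\otimes\HH$ we can write
\[
S\psi=\sin\alpha\,G\psi+\cos\alpha\,\chi\,,\qquad S^{-1}G\psi=\sin\alpha\,\psi+\cos\alpha\,\chi'\,,
\]
with $\chi,\chi'$ orthogonal to $E\otimes\HH$. The plane spanned by $G\psi$ and $\chi$ is preserved by $-R$ and by $SRS^{-1}$. They act on it as the reflections fixing $\chi$ and $S\psi$, respectively. Their product rotates by $2\alpha$, whence $(-SRS^{-1}R)^kS\psi=G\psi$. This shows that $G\in\Gamma(E)$.

By convexity, $\Gamma(E)$ is the whole unit ball. By compactness, $\Gamma_\ell(E)$ is $\eta/2$-dense in that ball for all large $\ell$. A convex set with this property contains the ball of radius $1-\eta$. In particular, it contains $(1-\eta)\bW^{-\ell}G$ for every contraction $G$.
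\end{proof}

By an \emph{invariant} we mean a polynomial function on $X$ that is unchanged by conjugation. Every invariant is a linear combination of products of traces of words~\cite{procesi}. The third tool is the trace absorption argument of~\cite{razmyslov}. Let $\mathcal{P}_\ell$ be the space of functions $X\to M_d(\C)$ spanned by the words of length $\ell$.

\begin{lemma}\label{lemma:traces}
Let $y_0$ be mixing. There are $\ell$ and $\phi\in\mathcal{P}_\ell$ such that $\phi(y_0)=1$ and $f\phi\in\mathcal{P}_{\ell+e}$ for every homogeneous invariant $f$ of degree $e$.
\end{lemma}

\begin{proof}
The Capelli polynomial
\[
\operatorname{Cap}(z;u)=\sum_{\sigma}\operatorname{sgn}(\sigma)\,u_0z_{\sigma(1)}u_1\cdots z_{\sigma(d^2)}u_{d^2}
\]
is multilinear and alternating in the $d^2$ matrices $z_k$. Left multiplication by $A$ has trace $d\tr A$ on $M_d(\C)$, so
\[
d\,\tr(A)\operatorname{Cap}(z;u)=\sum_k\operatorname{Cap}(z_1,\dots,Az_k,\dots,z_{d^2};u)\,.
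\]
Substitute elements of the spaces $\mathcal{P}_\ell$ for the $z_k$ and the $u_k$. Repeated use of this identity shows that the result has the required multiplication property.

By Lemma~\ref{lemma:storage}, these elements can be taken of one fixed degree and with arbitrary values at $y_0$. Let the $z_k(y_0)=E_{a_kb_k}$ enumerate the matrix units. Set $u_k(y_0)=E_{b_ka_{k+1}}$, where $b_0=a_{d^2+1}=a$. Only the identity permutation contributes at $y_0$, and the value is $E_{aa}$. We obtain $\phi$ by summing over $a$.
\end{proof}

The last tool locates the unknown pair. Call two pairs \emph{equivalent} if they differ by a unitary conjugation and by a common phase factor. That the output of a mixing system determines it up to equivalence is known, see~\cite{guta}; we include the argument.

\begin{lemma}\label{lemma:learning}
Let a compact set $\KK$ of mixing pairs be covered by finitely many open sets $O_\alpha\subseteq X_u$, each a union of equivalence classes. Let $\eta>0$. There are a protocol $\sum_o\ket o\otimes J_o(y)$ and a function $o\mapsto\alpha(o)$ such that
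\[
\sum_{o\,:\,y\in O_{\alpha(o)}}\|J_o(y)\|_2^2\ \ge\ 1-\eta\qquad\text{for all }y\in\KK\,.
\]
\end{lemma}

\begin{proof}
When $Q_\ell$ acts on maximally mixed targets, the record left by one target is the density matrix
\[
\sigma_\ell(y)=\Big(\frac{\tr(w(y)w'(y)^*)}{d(m+1)^\ell}\Big)_{w,w'}\,,
\]
indexed by words of length $\ell$. Each $\sigma_\ell$ is a partial trace of $\sigma_{\ell+1}$.

Suppose that $y,y'\in\KK$ have the same $\sigma_\ell$ for all $\ell$. For large $\ell$, the rule $w(y)\mapsto w(y')$ defines a Hilbert--Schmidt isometry $\varphi_\ell$ of $M_d(\C)$, and $\varphi_{2\ell}(AB)=\varphi_\ell(A)\varphi_\ell(B)$. Hence $\varphi_\ell(1)$ is a scalar $u$ of modulus one, and $u^{-1}\varphi_\ell$ is an isometric automorphism. After a unitary conjugation of $y'$, we have $\varphi_\ell=u\operatorname{id}$. If $a,a'$ are the values of a letter at $y,y'$, then $\varphi_{\ell+1}(aA)=ua'A$ and $\varphi_{\ell+1}(Aa)=uAa'$. For $a=W$ this gives $u^{-1}\varphi_{\ell+1}(B)=W'W^{-1}B=BW^{-1}W'$ for all $B$. So $W'W^{-1}$ is a scalar $\zeta$, and $a'=\zeta a$ for all letters. Thus $y$ and $y'$ are equivalent.

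We claim that there are $\ell$ and $\delta>0$ with this property: for each $\hat y\in\KK$, a single $O_\alpha$ contains all $y\in\KK$ such that $\sigma_\ell(y)$ is within $\delta$ of $\sigma_\ell(\hat y)$ in trace norm. Otherwise, letting $\ell\to\infty$ and $\delta\to0$, compactness would produce $\hat y\in O_\alpha$ and $y\notin O_\alpha$ with the same $\sigma_\ell$ for all $\ell$. We have just excluded this.

By Lemma~\ref{lemma:mixing}, applying $Q_{\ell'}$ and ignoring its record resets the targets to the maximally mixed state, up to an error that tends to zero uniformly as $\ell'\to\infty$. By alternating $Q_{\ell'}$ and $Q_\ell$, we obtain any prescribed number of copies of $\sigma_\ell(y)$ with an arbitrarily small error. State tomography then gives, with probability at least $1-\eta$, a point $\hat y\in\KK$ with $\sigma_\ell(\hat y)$ within $\delta$ of $\sigma_\ell(y)$. We output the corresponding $\alpha$. Finally, $\|J_o(y)\|_2^2$ is the probability of the complete record $o$ when the input is maximally mixed.
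\end{proof}

\section{Exact simulation of controlled circuits}\label{sec:simulation}

We now compare our laboratory with one that has full control of the targets. Fix a mixing pair $y_0=(W_0,V_0)$. Let $\Pi_i$ be the spectral projections of $W_0$, let $k_i$ be their ranks, and let $\A\cong\bigoplus_iM_{k_i}(\C)$ be the commutant of $W_0$.

\begin{definition}
A \emph{circuit} with $q$ calls is a function
\[
C(U_1,\dots,U_q)=G_q\,U_q^{\otimes n}\,G_{q-1}\cdots G_1\,U_1^{\otimes n}\,G_0\ \in\ \MM\,.
\]
The gates $G_i$ are arbitrary contractions acting jointly on a laboratory space and on $\HH$; the first and the last laboratory space are $\C$. A pair $(s,t)\in\Z_{\ge0}^q\times\Z^n$ is \emph{admissible} for $C$ if there is a scalar function $c$ such that
\[
C(U^{s_1},\dots,U^{s_q})=c(U)\,U^{[t]}\qquad\text{for all invertible }U\in\A\,.
\]
\end{definition}

Lemma~\ref{lemma:gates} reproduces the gates at $y_0$ only, while a translation has to be exact at every pair. To correct the error, we let the coefficients of the protocol depend on invariants of the unknown pair. These invariants are never known exactly, but exact copies of a quantum state that encodes them can be collected from the targets. The copies then serve as a program for a probabilistic processor, a device studied for instance in~\cite{brazier}. Collecting them disturbs the targets, so we require the protocol to tolerate an arbitrary disturbance $J$.

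\begin{theorem}\label{thm:simulation}
Let $0<\eta<1/5$, let $\ell$ satisfy the conclusions of Lemma~\ref{lemma:storage} at $y_0$, and let $C$ be a circuit with $q$ calls. There are an integer $L_0$, a neighborhood $O$ of $y_0$ in $X_u$ and protocols $R_s$, for $s\in\Z_{\geq0}^q$, with input space $E_\ell$ and duration $L_0+\sum_is_i$, such that the following statements hold for every admissible pair $(s,t)$.
\begin{enumerate}
\item For all $y\in X_u$ and all $J\in\MM$, there is a vector $\gamma(y,J)$ with
\[
R_s(y)\,J\,Q_\ell(y)=\gamma(y,J)\otimes W^{[t]}\,.
\]
\item For each $y\in O$ there is a unitary $U\in\A$, equal to $W_0$ if $y=y_0$, such that
\[
\|\gamma(y,J)\|\ \ge\ \big(|c(U)|-5\eta\big)\,\|J\|_2\qquad\text{for all }J\in\MM\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a protocol that is correct at $y_0$.}
Let $B$ be as in Lemma~\ref{lemma:storage} and put $\vect J=(1\otimes J)\Omega$, a vector of norm $\|J\|_2$. Then $BJQ_\ell(y_0)\psi=(1-\eta)\psi\otimes\vect J$. A permutation of the three factors returns $\psi$ to the targets and leaves $\vect J$ in the laboratory. We include this permutation in the gate $G_0$.

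By Lemma~\ref{lemma:gates}, there are protocols $P_i$ with $P_i(y_0)=(1-\frac\eta{q+1})G_i$. We take their durations $\ell_i$ so large that the $n$-words of length $\ell_i$ span $\MM$ at $y_0$. Expanding in words, we see that the protocol $P_q\bW^{s_q}\cdots P_1\bW^{s_1}P_0B$ has the form
\begin{equation}\label{eq:T}
T^x_s(y)=\sum_{\mathbf w}x_{\mathbf w}\bra w\otimes w_q(y)\bW^{s_q}\cdots w_1(y)\bW^{s_1}w_0(y)
\end{equation}
for an array $x=x^0$ that does not depend on $s$. Here $\mathbf w=(w,w_0,\dots,w_q)$ runs over tuples of $n$-words of lengths $\ell,\ell_0,\dots,\ell_q$, and $x_{\mathbf w}\in\HH\otimes\HH$. Let $\XX$ be the Hilbert space of all such arrays, and define $T^x_s$ by~\eqref{eq:T} for every $x\in\XX$. By Remark~\ref{rmk:closure}, $T_s^x$ is a protocol if $\|x\|_1:=\sum\|x_{\mathbf w}\|\le1$.

The operator $T^x_s(y)JQ_\ell(y)$ is obtained from the tensor
\[
\operatorname{ev}_y(x)=(m+1)^{-n\ell/2}\sum_{\mathbf w}x_{\mathbf w}\otimes w_q(y)\otimes\dots\otimes w_0(y)\otimes w(y)\ \in\ \HH\otimes\HH\otimes\MM^{\otimes(q+2)}
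\]
by inserting $\bW^{s_q},\dots,\bW^{s_1},J$ between the matrix factors and multiplying. If we insert $U_q^{\otimes n},\dots,U_1^{\otimes n},J$ into $\operatorname{ev}_{y_0}(x^0)$ instead, with arbitrary $U_i$, the result is
\begin{equation}\label{eq:ideal}
\beta\,\vect J\otimes C(U_1,\dots,U_q)\,,\qquad\beta=(1-\eta)\Big(1-\frac{\eta}{q+1}\Big)^{q+1}\ge1-2\eta\,.
\end{equation}
We may assume $x^0\ne0$, since otherwise $C=0$ and the theorem is trivial.

\medskip
\emph{Step 2: a holomorphic correction.}
For $y\in X$ with $W$ invertible, let $\mathcal{Z}(y)$ be the linear space of those $x\in\XX$ such that
\[
T^x_s(y)JQ_\ell(y)\in\HH\otimes\HH\otimes\C W^{[t]}\qquad\text{for all }J\in\MM\text{ and all admissible }(s,t)\,.
\]
This space does not change when $y$ is conjugated or multiplied by a nonzero scalar.

For $y$ near $y_0$ in $X$, let $\Pi_i(W)$ be the Riesz projection onto the eigenvalues of $W$ close to the $i$th eigenvalue of $W_0$. The matrix $g=\sum_i\Pi_i(W)\Pi_i$ is holomorphic in $y$, equals $1$ at $y_0$, and satisfies $g^{-1}Wg\in\A$. Put $\mathbf g=g^{\otimes n}$.

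The linear map $\operatorname{ev}_{y_0}$ is onto, so $\operatorname{ev}_y$ has a holomorphic right inverse near $y_0$. Hence there is a holomorphic germ $x(y)$, with $x(y_0)=x^0$, such that $\operatorname{ev}_y(x(y))$ is the tensor $\operatorname{ev}_{y_0}(x^0)$ with every matrix factor conjugated by $\mathbf g$. For admissible $(s,t)$, formula~\eqref{eq:ideal} gives
\[
T_s^{x(y)}(y)JQ_\ell(y)=\beta\,c(g^{-1}Wg)\,\vect(\mathbf g^{-1}J\mathbf g)\otimes W^{[t]}\,.
\]
Thus $x(y)\in\mathcal{Z}(y)$ near $y_0$.

\medskip
\emph{Step 3: a correction by invariants.}
Let $\mathcal{N}$ be the module of polynomial maps $x:X\to\XX$ such that $x(y)\in\mathcal{Z}(y)$ whenever $W$ is invertible. After multiplication by powers of $\det W$, the conditions that define $\mathcal{Z}(y)$ are linear equations with polynomial coefficients. Finitely many of them generate the others, because $\C[X]$ is Noetherian. The ring of holomorphic germs at $y_0$ is flat over $\C[X]$~\cite{serre}. So every holomorphic solution of these equations is a combination of polynomial solutions with holomorphic coefficients. By Step~2, there is therefore $x^1\in\mathcal{N}$ with $x^1(y_0)=x^0$.

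For every $f\in\C[X]$, the average
\[
y\longmapsto\int_{U(d)}f(uyu^{-1})\,x^1(uyu^{-1})\,du
\]
belongs to $\mathcal{N}$, and its entries are invariants. On the $U(d)$-orbit of $y_0$, the matrices $W$ and $V$ are unitary with constant determinants, so the conjugates of their entries are polynomial functions. By the Stone--Weierstrass theorem, polynomials are dense among continuous functions on this orbit. The value of the average at $y_0$ can thus be made arbitrarily close to $x^0$. These values form a linear subspace of $\XX$, so one of them equals $x^0$.

The homogeneous components of that average still belong to $\mathcal{N}$, because $\mathcal{Z}(y)$ is unchanged by scaling. By Lemma~\ref{lemma:storage}, in every large degree there is a homogeneous invariant with value $1$ at $y_0$. Multiplying the components by such invariants, we bring them to a common degree $e$. Their sum is an element
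\[
\xi\in\mathcal{N}\,,\qquad\xi(y_0)=x^0\,,
\]
whose entries are homogeneous invariants of degree $e$.

\medskip
\emph{Step 4: using copies of an array as a program.}
Complete $e_0=x^0/\|x^0\|$ to an orthonormal basis $e_0,e_1,\dots$ of $\XX$, and write $v=\sum_iv_ie_i$ for $v\in\XX$. Choose $N$ such that $N^{-1/2}\|x^0\|\sum_{i\ge1}\|e_i\|_1\le\eta$. Take the coordinates of a vector of $\XX^{\otimes N}$ along $e_0^{\otimes N}$ and along the normalized symmetrizations of $e_i\otimes e_0^{\otimes(N-1)}$. This defines a contraction $\XX^{\otimes N}\to\XX$ with
\[
v^{\otimes N}\longmapsto v_0^{N-1}\Big(v_0e_0+\sqrt N\sum_{i\ge1}v_ie_i\Big)\,.
\]
By Remark~\ref{rmk:closure} and the choice of $N$,
\[
(1-\eta)\Big(\bra{e_0}\otimes T_s^{x^0}+\frac{\|x^0\|}{\sqrt N}\sum_{i\ge1}\bra{e_i}\otimes T_s^{e_i}\Big)
\]
is a protocol. Let $D_s$ be its composition with the previous contraction. When its register $\XX^{\otimes N}$ holds $v^{\otimes N}$, the protocol $D_s$ acts as
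\begin{equation}\label{eq:program}
(1-\eta)\,v_0^{N-1}\,\|x^0\|\,T_s^v\,.
\end{equation}

\medskip
\emph{Step 5: collecting the copies.}
Let $\phi$ be as in Lemma~\ref{lemma:traces} and let $e'=e+\deg\phi$. For small $\delta>0$, that lemma and Remark~\ref{rmk:closure} show that
\[
\delta\,\xi(y)\otimes\big(\phi(y)\otimes W^{e'}\otimes\dots\otimes W^{e'}\big)
\]
is a protocol from $\C$ to $\XX$. Complete it with a failure branch. Since $\phi(y_0)=1$ and $\xi(y_0)\ne0$, its probability of success has a positive lower bound near $y_0$, valid for every state of the targets.

Repeat it a fixed large number of times. Reject if there are fewer than $N$ successes, and otherwise set aside the output registers of the first $N$ successes. The resulting protocol $S$ vanishes where $\xi(y)=0$. Elsewhere it has the form
\[
S(y)=v(y)^{\otimes N}\otimes\sum_o\ket o\otimes S_o(y)\,,\qquad v(y)=\xi(y)/\|\xi(y)\|\,,
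\]
with $S_o(y)\in\MM$. With enough repetitions, $\sum_oS_o(y)^*S_o(y)\ge1-\eta$ for all $y\in X_u$ near $y_0$.

\medskip
\emph{Step 6: conclusion.}
Set $R_s=D_sS$. Its duration exceeds $\sum s_i$ by a constant. Where $\xi(y)\neq0$, formula~\eqref{eq:program} gives
\[
R_s(y)JQ_\ell(y)=(1-\eta)\sum_o\ket o\otimes v_0(y)^{N-1}\|x^0\|\,T_s^{v(y)}(y)\,S_o(y)J\,Q_\ell(y)\,.
\]
Since $v(y)\in\mathcal{Z}(y)$, the first statement follows.

For $y\in X_u$ near $y_0$, the projections $\Pi_i(W)$ are orthogonal. The unitary polar factor $u$ of $g$ therefore satisfies $U:=u^{-1}Wu\in\A$. We have $\|\bW^k-(U^k)^{\otimes n}\|\le2n\|u-1\|$ for every $k$. As $y\to y_0$, we also have $u\to1$, $v_0(y)\to1$ and $\|x^0\|v(y)\to x^0$. By~\eqref{eq:ideal}, on a small neighborhood $O$,
\[
\Big\|v_0(y)^{N-1}\|x^0\|\,T_s^{v(y)}(y)J'Q_\ell(y)-\beta\vect J'\otimes C(U^{s_1},\dots,U^{s_q})\Big\|\le\eta\|J'\|_2
\]
for all $s$ and all $J'$. We apply this to $J'=S_o(y)J$ and use $\sum_o\|S_o(y)J\|_2^2\ge(1-\eta)\|J\|_2^2$. The second statement follows, because $|c(U)|\le1$ and $(1-\eta)^{3/2}\beta\ge1-4\eta$.
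\end{proof}

\section{Translations for simple spectra}\label{sec:simple}

For generic pairs, we can now match the bound of Proposition~\ref{prop:bound} up to an additive constant.

\begin{theorem}\label{thm:simple}
Let $\KK$ be a compact set of mixing pairs for which $W$ has simple spectrum, and let $\varepsilon>0$. There is a constant $c_0$ with the following property. For all $t\in\Z^n$ and all integers $L\ge\kappa(t)/n+c_0$, there is a translation by $t$ of duration $L$ such that $p(y)\ge1-\varepsilon$ for all $y\in\KK$.
\end{theorem}

\begin{proof}
We begin with a circuit for a given $y_0\in\KK$. It combines the entangled states used in phase estimation~\cite{metrology} with the product of cyclic shifts used in~\cite{tdn1}. Index an orthonormal eigenbasis of $W_0$ by $\Z/d\Z$, so that $\A$ consists of the matrices $U=\operatorname{diag}(\lambda_a)$.

The first gate moves the basis vector $\ket{a_1,\dots,a_n}$ to the laboratory and the last gate moves it back. In between, the gates put the targets in basis states that depend on the stored labels. There are $n(d+1)$ calls, of two kinds.
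\begin{itemize}
\item For each $j$ and each $b\in\Z/d\Z$, there is a call $(j,b)$ in which all targets are in the state $\ket{a_j+b}$. If it lasts $k$ steps, it contributes the factor $\lambda_{a_j+b}^{nk}$.
\item For each $j$, there is a call $(j,*)$ in which the first target is in the state $\ket{a_j}$ and the others in $\ket0$. If it lasts $k$ steps, it contributes $\lambda_{a_j}^k\lambda_0^{(n-1)k}$.
\end{itemize}
Write $t_j=nu_j+v_j$ with $0\le v_j<n$, and give length $v_j$ to the call $(j,*)$. If $u_j\ge0$, give length $u_j$ to the call $(j,0)$. If $u_j<0$, give length $|u_j|$ to each call $(j,b)$ with $b\ne0$. All other calls have length zero. Since $\prod_{b\ne0}\lambda_{a+b}=\lambda_a^{-1}\det U$, these lengths $s$ make $(s,t)$ admissible, with $|c(U)|=1$ for unitary $U$. Moreover,
\[
\sum_is_i\le\kappa(t)/n+n(n+d)\,.
\]

Choose $0<\eta<1/5$ with $(1-5\eta)^2(1-\eta)\ge1-\varepsilon$, and choose one $\ell$ for all of $\KK$ by Lemma~\ref{lemma:storage}. At each $y_0$, Theorem~\ref{thm:simulation} yields protocols $R_s$ and an open neighborhood on which $\|\gamma(y,J)\|\ge(1-5\eta)\|J\|_2$, for all $J$ and all the pairs $(s,t)$ just described. Protocols are homogeneous and commute with conjugation, so this inequality persists on the union of the equivalence classes that meet the neighborhood. Finitely many such unions $O_\alpha$, with protocols $R_{\alpha,s}$, cover $\KK$.

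Take $J_o$ and $\alpha(o)$ from Lemma~\ref{lemma:learning} and set
\[
P(y)=\bigoplus_oR_{\alpha(o),s}(y)\,\bW^{k(o)}J_o(y)\,Q_\ell(y)\,.
\]
The integers $k(o)\ge0$ are chosen so that every branch has duration $L$. This is possible as soon as $L\ge\kappa(t)/n+c_0$, with $c_0$ independent of $t$. By the first statement of Theorem~\ref{thm:simulation}, $P$ is a translation by $t$. For $y\in\KK$,
\[
p(y)\ge(1-5\eta)^2\sum_{o\,:\,y\in O_{\alpha(o)}}\|J_o(y)\|_2^2\ge1-\varepsilon\,.\qedhere
\]
\end{proof}

The set $\KK$ does not amount to prior knowledge of the dynamics, as the next statement makes clear.

\begin{corollary}\label{cor:universal}
For each $r\in\R^n$ with $\kappa(r)\le n$, there is a sequence of translations, depending only on $d,m,n,r$, such that $t_\nu/L_\nu\to r$ and $p_\nu(y)\to1$ at every mixing pair for which $W$ has simple spectrum. In particular, the Haar average of $p_\nu$ tends to one.
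\end{corollary}

\begin{proof}
Exhaust the open set of Remark~\ref{rmk:generic} by increasing compact sets $\KK_\nu$, and let $c_\nu$ be the constant of Theorem~\ref{thm:simple} for $\KK_\nu$ and $\varepsilon=1/\nu$. Take $M_\nu\ge\nu(c_\nu+1)$, round $M_\nu r$ to a vector $t_\nu\in\Z^n$, and let $L_\nu=\lceil M_\nu+c_\nu+d\rceil$. The last assertion follows by dominated convergence.
\end{proof}

\section{Attainable rates in general}\label{sec:rates}

In this section $y=(W,V)\in X_u$ is arbitrary, and $\Pi_i,k_i,\A$ refer to $W$. We show that attainability is governed by a condition on a single quantum channel.

\begin{definition}
A rate $r\in\R^n$ is \emph{feasible} for $W$ if there are a unital completely positive map $\Psi:\MM\to\MM$ and a linear functional $\lambda$ on $\A$ such that
\begin{equation}\label{eq:feasible}
\Psi\Big(\sum_jH^{(j)}\Big)=\sum_jr_jH^{(j)}+\lambda(H)\,1\qquad\text{for all }H\in\A\,.
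\end{equation}
\end{definition}

\begin{remark}\label{rmk:mu}
By averaging $\Psi$ over conjugation by $u^{\otimes n}$, with $u$ in the unitary group of $\A$, we may assume that $\lambda(H)=\sum_i\mu_i\tr(\Pi_iH)$ with $\mu_i\in\R$. Then
\begin{equation}\label{eq:mu}
\sum_jr_j+\sum_ik_i\mu_i=n\,,\qquad\mu_i\ge\sum_{r_j<0}|r_j|\,.
\end{equation}
The equality is~\eqref{eq:feasible} for $H=1$. For the inequality, let $H$ project onto a unit vector $a$ in the range of $\Pi_i$. Evaluate the positive operator~\eqref{eq:feasible} on a product state whose $j$th factor is $a$ if $r_j<0$ and is orthogonal to $a$ otherwise.
\end{remark}

\subsection{Necessary conditions}

The idea of differentiating an exact protocol with respect to the unknown unitary appears in~\cite{odake}, where it gives query lower bounds for controlled systems.

\begin{proposition}\label{prop:necessary}
Every rate attainable at $y$ is feasible for $W$.
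\end{proposition}

\begin{proof}
Let $P$ be a translation by $t$ of duration $L$, and let $p=p(y)$. Complete it to an isometric protocol $\widetilde P$ with failure branch $P'$ and unitary intermediate operations, as in Remark~\ref{rmk:closure}. Then $\|P'(y)\|=\sqrt{1-p}$. Let $I_\tau$ be the isometry formed by all the operations of $\widetilde P(y)$ that precede the $\tau$th step. Let $\pi_j$ project the $j$th copy of $\mathcal{C}$ onto its summand $\C$.

For $H\in\A$, let $\partial$ denote the derivative at $\theta=0$ along the curve $(We^{\theta H},V)$. Since $\partial\Xi=\Xi\sum_j\pi_jH^{(j)}$, we have $\|\partial\widetilde P\|\le nL\|H\|$ and
\[
\widetilde P^*\partial\widetilde P=L\,\Phi(H)\,,\qquad\Phi(H):=\frac1L\sum_{\tau=1}^LI_\tau^*\Big(\sum_j\pi_jH^{(j)}\Big)I_\tau\,.
\]
As $H$ commutes with $W$, equation~\eqref{eq:sound} gives $P^*\partial P=\langle\gamma,\partial\gamma\rangle1+p\sum_jt_jH^{(j)}$. The difference between the two expressions is $P'^*\partial P'$. Hence
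\begin{equation}\label{eq:approx}
\operatorname{dist}\Big(\Phi(H)-p\sum_j\frac{t_j}LH^{(j)},\ \C1\Big)\le n\sqrt{1-p}\,\|H\|\,.
\end{equation}

Consider the following channel: choose $\tau$ uniformly, apply $I_\tau$, measure the $\pi_j$, replace each target having $\pi_j=0$ by a maximally mixed one, and discard the laboratory. Its dual $\Psi$ satisfies
\[
\Psi\Big(\sum_jH^{(j)}\Big)=\Phi(H)+\frac{\tr H}{d}\big(n-\Phi(1)\big)\,.
\]
Now let $t/L\to r$ and $p\to1$. By~\eqref{eq:approx}, applied to $H$ and to $1$, every limit point of the maps $\Psi$ satisfies~\eqref{eq:feasible}.
\end{proof}

Pairs that are not mixing obey a further restriction.

\begin{proposition}\label{prop:nonmixing}
If $y$ is not mixing, every translation by $t$ of duration $L$ satisfies $p(y)\,t_j^2\le L^2$ for all $j$.
\end{proposition}

\begin{proof}
We may assume $\gamma(y)\ne0$, and we use the alternatives of Remark~\ref{rmk:nonmixing}.

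Suppose that a nontrivial projection $\Pi$ commutes with all letters. Multiply the letters by $1+(\zeta-1)\Pi$, with $|\zeta|=1$. On $(\ker\Pi)^{\otimes n}$ neither $P$ nor $W^{[t]}$ changes, so $\gamma$ does not change. If the $j$th factor is replaced by the range of $\Pi$, then $P$ is multiplied by $\zeta^L$ and $W^{[t]}$ by $\zeta^{t_j}$. Hence $t_j=L$.

Suppose instead that $Z^{-1}aZ=\omega a$ for all letters, with $\omega\ne1$. Differentiate~\eqref{eq:sound} as in the previous proof, with $H=W$:
\[
\sum_l\partial_lP=\partial\gamma\otimes W^{[t]}+\gamma\otimes\sum_lt_lW^{(l)}W^{[t]}\,.
\]
Here $\partial_lP$ is the contribution of the $l$th target, and $\|\partial_lP\|\le L$. Conjugation by $Z^{(j)}$ multiplies $P$ by $\omega^L$, so $\omega^{t_j}=\omega^L$. It multiplies the terms with $l=j$ by $\omega^{L+1}$ and all the other terms by $\omega^L$. Therefore $\partial_jP=t_j\gamma\otimes W^{(j)}W^{[t]}$, and we conclude by taking norms.
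\end{proof}

\subsection{Exact circuits from channels}

We now use circuits in which every call is made to the same $U\in\A$. Let $F:\A\to\MM$ be a homogeneous polynomial map of degree $nq$. We denote by $\|F\|_c$ the infimum of the numbers $\beta>0$ such that $F(U)=\beta\,C(U,\dots,U)$ on $\A$ for some circuit $C$ with $q$ calls. Scalar polynomials are regarded as multiples of the identity. Circuits can be composed and combined convexly, so $\|\cdot\|_c$ is submultiplicative and subadditive.

Let $f_0=\tr(U)/d,f_1,f_2,\dots$ be the coordinates of $U$ in a basis of $\A$ that starts with $1$ and is orthonormal for $\tr(A^*B)/d$. Multi-indices $\alpha$ refer to $f_1,f_2,\dots$ only.

\begin{lemma}\label{lemma:norms}
Let $N$ be a multiple of $n$.
\begin{enumerate}
\item We have $\|f_0^N\|_c\le1$. For fixed $\alpha$, we have $\|f_0^{N-|\alpha|}f^\alpha\|_c=O(N^{-|\alpha|/2})$ as $N\to\infty$.
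\item If $F$ has degree $N$, then $\|F\|_c\le(N+1)^{d^2/2}\sup\|F(U)\|$, where $U$ runs over the unitary group of $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the input waits in the laboratory, while $N/n$ calls apply $U^{\otimes N}$ to an auxiliary state.

For the first statement, use $N$ maximally entangled pairs. The result is $(f_0,f_1,\dots)^{\otimes N}$. Its coordinate along the appropriate symmetric unit vector is
\[
\Big(\frac{N!}{(N-|\alpha|)!\,\alpha!}\Big)^{1/2}f_0^{N-|\alpha|}f^\alpha\,.
\]

For the second statement, we use a storage state of the kind found in~\cite{bisio}. Let $\pi$ run over the inequivalent irreducible constituents of $U\mapsto U^{\otimes N}$, and choose an orthonormal basis $(e^\pi_b)$ in one copy of each. By Schur orthogonality, the functions $\varphi=\sqrt{\dim\pi}\,\pi_{ab}$ form a basis of the homogeneous polynomials of degree $N$ on $\A$, orthonormal for the Haar measure. Their number $\Delta$ is at most $(N+1)^{d^2}$. Under $U^{\otimes N}\otimes1$, the unit vector $\sum_{\pi,b}(\dim\pi/\Delta)^{1/2}e_b^\pi\otimes e_b^\pi$ becomes a vector with coordinates $\varphi(U)/\sqrt\Delta$. Write $F=\sum_\varphi\varphi F_\varphi$ and apply the row operator $(F_\varphi)_\varphi$, which yields $F(U)/\sqrt\Delta$. The squared norm of this row is $\|\sum F_\varphi F_\varphi^*\|=\|\int FF^*\|\le\sup\|F\|^2$.
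\end{proof}

The next proof starts from an approximate simulation by averaged Hamiltonians, as in~\cite{wocjan}, and makes it exact with a negligible number of extra calls.

\begin{proposition}\label{prop:circuit}
Suppose that~\eqref{eq:feasible} holds in the form of Remark~\ref{rmk:mu}, with all $r_j$ and $\mu_i$ rational. Then there are circuits $C_\nu$ with $q_\nu$ calls, vectors $t_\nu\in\Z^n$ and polynomials $c_\nu$ such that
\[
C_\nu(U,\dots,U)=c_\nu(U)\,U^{[t_\nu]}\quad\text{for all invertible }U\in\A\,,\qquad t_\nu/q_\nu\to r\,,\qquad c_\nu(1)\to1\,.
\]
\end{proposition}

\begin{proof}
Write $\Psi(A)=I^*(1\otimes A)I$ with $I$ an isometry, and let $R=2II^*-1$. With $Y=U^{\otimes n}$, the expression $I^*YRY^2RYI$ is a circuit with four calls. Let $U=e^H$ and $A=\sum_jH^{(j)}$. The symmetric product formula gives
\[
YRY^2RY=e^Ae^{2RAR}e^A=e^{2(A+RAR)}+O(\|H\|^3)\,.
\]
The operator $A+RAR$ preserves the range of $I$ and acts on it as $2\Psi(A)$. The circuit therefore equals $e^{4\Psi(A)}+O(\|H\|^3)$.

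Choose a positive integer $b$ such that all $4br_j$ and $4b\mu_i$ are integers, and let $M$ be the $b$th power of this circuit. Denoting the blocks of $U$ by $U_i$, set
\[
F(U)=\prod_i(\det U_i)^{4b\mu_i}\;U^{[4br]}\,.
\]
By~\eqref{eq:mu}, $F$ is a homogeneous polynomial map of degree $4bn$. It is unitary when $U$ is. By~\eqref{eq:feasible}, $F(e^H)=e^{4b\Psi(A)}$. Thus $G=F-M$ vanishes to third order at $U=1$, which means that
\begin{equation}\label{eq:error}
G=\sum_{3\le|\alpha|\le4bn}B_\alpha\,f_0^{4bn-|\alpha|}f^\alpha\,,\qquad B_\alpha\in\MM\,.
\end{equation}

Let $N$ be the least multiple of $n$ with $N\ge\nu^{5/6}$, so that $\nu N^{-3/2}\le\nu^{-1/4}$. We claim that
\begin{equation}\label{eq:claim}
\|f_0^NF^\nu\|_c\le1+O(\nu^{-1/4})\qquad\text{as }\nu\to\infty\,.
\end{equation}
Put $l_0=2d^2+1$. Expand $F^\nu=(M+G)^\nu$ from left to right, stopping in each term as soon as $l_0$ factors $G$ have appeared. This gives
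\[
F^\nu=M^\nu+\sum_{l=1}^{l_0}S_l\,,
\]
where $S_l$ is a sum of $\binom\nu l$ products, each containing $l$ factors $G$. The other factors are equal to $M$ if $l<l_0$, and to $M$ or $F$ if $l=l_0$. Clearly $\|f_0^NM^\nu\|_c\le1$.

Let $l<l_0$. By~\eqref{eq:error}, $f_0^NS_l$ is a sum of $O(\nu^l)$ terms. Each is a monomial $f_0^{N-|\alpha|}f^\alpha$, with $3l\le|\alpha|\le4bnl$, times a product of $\nu-l$ factors $M$ and $l$ factors of the form $f_0^{4bn}B_{\alpha'}$. The first part of Lemma~\ref{lemma:norms} gives $\|f_0^NS_l\|_c=O(\nu^lN^{-3l/2})=O(\nu^{-1/4})$.

For $l=l_0$ we use the second part. If $U$ is unitary, then $|f_0|^2+\delta^2=1$, where $\delta^2=\sum_{a\ge1}|f_a|^2$. Moreover, $\|G(U)\|=O(\delta^3)$, while $\|M(U)\|\le1$ and $\|F(U)\|=1$. Since $(1-\delta^2)^{N/2}\delta^{3l_0}=O(N^{-3l_0/2})$, we get $\sup\|f_0^NS_{l_0}\|=O(\nu^{-l_0/4})$. The degree is $O(\nu)$, so $\|f_0^NS_{l_0}\|_c=O(\nu^{d^2/2-l_0/4})=O(\nu^{-1/4})$. This proves~\eqref{eq:claim}.

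As a consequence, there are numbers $\beta_\nu\to1$ such that $\beta_\nu f_0^NF^\nu$ is a circuit with $q_\nu=4b\nu+N/n$ calls. It has the required form, with $t_\nu=4b\nu r$ and $c_\nu(1)=\beta_\nu$.
\end{proof}

\subsection{Characterization of the attainable rates}

\begin{theorem}\label{thm:rates}
At a mixing pair $y=(W,V)$, a rate is attainable if, and only if, it is feasible for $W$.
\end{theorem}

\begin{proof}
One implication is Proposition~\ref{prop:necessary}. For the other, consider the set of all vectors $(r,\mu)$ that occur in Remark~\ref{rmk:mu}. It is a convex subset of the rational hyperplane defined in~\eqref{eq:mu}. Replacing every target by the state $\Pi_i/k_i$ shows that it contains $(0,\frac n{k_i}\mathbf e_i)$, where $\mathbf e_i$ denotes a standard basis vector. Keeping the $j$th target and replacing the others by $\Pi_1/k_1$ shows that it contains $(\mathbf e_j,\frac{n-1}{k_1}\mathbf e_1)$. These points span the hyperplane affinely, so rational points are dense in the set. The attainable rates form a closed set, so we may assume that $(r,\mu)$ is rational.

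Fix $\nu$ and $\eta$, and apply Theorem~\ref{thm:simulation} to the circuit $C_\nu$ of Proposition~\ref{prop:circuit}, with $y_0=y$ and $J=1$. For each $k\ge1$, the pair $s=(k,\dots,k)$, $t=kt_\nu$ is admissible. Hence $R_sQ_\ell$ is a translation by $kt_\nu$, of duration $kq_\nu+L_0+\ell$, with $\sqrt{p(y)}\ge|c_\nu(W^k)|-5\eta$. Let $k\to\infty$ along a sequence for which $W^k\to1$. The rates tend to $t_\nu/q_\nu$, and the lower bound tends to $|c_\nu(1)|-5\eta$. A diagonal sequence with $\nu\to\infty$ and $\eta\to0$ shows that $r$ is attainable.
\end{proof}

\begin{remark}
The protocols in this proof are exact at all pairs, as every translation must be, but they are tuned to succeed at the given $y$. For simple spectra, Corollary~\ref{cor:universal} shows that no tuning is needed. The restrictions in Propositions~\ref{prop:necessary} and~\ref{prop:nonmixing} apply even to tuned protocols.
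\end{remark}

\section{Applications to time transfer}\label{sec:applications}

It remains to make feasibility explicit when one target is translated and the others stand still. We need the cloning channel of~\cite{werner}. For each $N\ge1$, it maps a state $\sigma$ of $\C^k$ to a state of $(\C^k)^{\otimes N}$ whose $N$ marginals add up to
\begin{equation}\label{eq:cloner}
\frac{N+k}{k+1}\,\sigma+\frac{N-1}{k+1}\,1\,.
\end{equation}
The operator inequality in the next proof expresses the optimality of this channel for single clones, which is due to~\cite{keylwerner}.

\begin{theorem}\label{thm:speed}
Let $y=(W,V)$ be mixing, let $k_i$ be the multiplicities of the eigenvalues of $W$, and set $D=\sum_ik_i^2$ and $K=\sum_{k_i\ge2}k_i$. The rate $(\rho,0,\dots,0)$ is attainable at $y$ if, and only if,
\[
-\frac n{D-1}\ \le\ \rho\ \le\ \frac{n+K}{K+1}\,.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rates}, we have to decide when the rate is feasible.

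Suppose that it is, and take $\mu_i$ as in Remark~\ref{rmk:mu}. Fix $i$ and write $k=k_i$. On $\C^k\otimes\HH$, consider the positive operators
\[
\Theta_j=\sum_{a,b}E_{ab}\otimes E_{ab}^{(j)}\,,
\]
where $a,b$ index an orthonormal basis of the range of $\Pi_i$. By~\eqref{eq:feasible},
\[
(\operatorname{id}\otimes\Psi)\Big(\sum_j\Theta_j\Big)=\rho\,\Theta_1+\mu_i\,,\qquad\Psi\Big(\sum_j\Pi_i^{(j)}\Big)=\rho\,\Pi_i^{(1)}+k\mu_i\,.
\]
Let $\psi$ be a unit vector in which $\C^k$ is maximally entangled with the range of $\Pi_i$ in the first target. Then $\Theta_1\psi=k\psi$, and positivity gives $\mu_i\ge-k_i\rho$. By~\eqref{eq:mu}, $n\ge-(D-1)\rho$, which is the lower bound.

For the upper bound, we observe that
\[
\sum_j\Theta_j\ \le\ k-1+\sum_j\Pi_i^{(j)}\,.
\]
It suffices to check this on a joint eigenspace of the $\Pi_i^{(j)}$, where $N$ of them equal $1$. The case $N=0$ is trivial. Otherwise, each of the $N$ nonzero terms is $v_jv_j^*$, where $v_j$ inserts $\sum_a\ket a\ket a$ into $\C^k$ and the $j$th target. We have $v_j^*v_j=k$ and $\|v_j^*v_l\|=1$ for $j\ne l$. The block matrix $(v_j^*v_l)$, and therefore $\sum v_jv_j^*$, has norm at most $k+N-1$.

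Applying $\operatorname{id}\otimes\Psi$ and evaluating on $\psi$, we obtain $k\rho+\mu_i\le k-1+\rho+k\mu_i$. Thus $\mu_i\ge\rho-1$ whenever $k_i\ge2$. All the $\mu_i$ are nonnegative, so~\eqref{eq:mu} yields $n\ge\rho+K(\rho-1)$, as required.

Conversely, by convexity it suffices to show that the two endpoints are feasible. We describe the channels by their action on states. Each discards all targets but the first and measures the $\Pi_i$ on it, obtaining an outcome $i$ and a state $\sigma$ supported in the range of $\Pi_i$. It then prepares $n$ targets. Equation~\eqref{eq:feasible} holds provided that their marginals add up to $\rho\sigma$ plus an operator independent of $i$ and $\sigma$.

Let $\rho=(n+K)/(K+1)$, so that $n=\rho+K(\rho-1)$. Let $\Pi$ be the sum of the $\Pi_l$ with $k_l\ge2$.
\begin{itemize}
\item If $k_i\ge2$, draw $N\in\{1,\dots,n\}$ at random with mean $\rho+k_i(\rho-1)$ and make $N$ clones of $\sigma$. By~\eqref{eq:cloner}, their marginals add up on average to $\rho\sigma+(\rho-1)\Pi_i$. The mean number of remaining targets is $(K-k_i)(\rho-1)$. Prepare them in the maximally mixed state on the range of $\Pi-\Pi_i$.
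\item If $k_i=1$, draw $N\in\{1,\dots,n\}$ with mean $\rho$ and prepare $N$ copies of $\sigma=\Pi_i$. Prepare the remaining targets in the maximally mixed state on the range of $\Pi$.
\end{itemize}
When the range in question is zero, no target remains. In both cases the marginals add up to $\rho\sigma+(\rho-1)\Pi$.

Finally, let $\rho=-n/(D-1)$. We use a variant of the universal NOT gate of~\cite{unot}. Measure $\sigma$ with the continuous measurement $k_i\ket\chi\bra\chi\,d\chi$, where $\chi$ runs over the unit sphere of the range of $\Pi_i$. Then prepare every target in the state
\[
\frac1{D-1}\Big(\sum_{l\ne i}k_l\Pi_l+(k_i+1)\big(\Pi_i-\ket\chi\bra\chi\big)\Big)\,.
\]
The mean of $\ket\chi\bra\chi$ is $(\Pi_i+\sigma)/(k_i+1)$. Hence the marginals add up to $\frac n{D-1}\big(\sum_lk_l\Pi_l-\sigma\big)$, which has the desired form.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $n\ge2$ and $y=(W,V)\in X_u$. The rate $(n,0,\dots,0)$ of time transfer is attainable at $y$ if, and only if, $y$ is mixing and $W$ has simple spectrum.
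\end{corollary}

\begin{proof}
If $y$ is not mixing, Proposition~\ref{prop:nonmixing} shows that every attainable rate has $|r_1|\le1$. If $y$ is mixing, we apply Theorem~\ref{thm:speed} and note that $(n+K)/(K+1)\ge n$ exactly when $K=0$.
\end{proof}

We end with two examples, the first of which is the case singled out in~\cite{tdn2}.

\begin{example}[Qubits]
Let $d=2$, $m=1$ and $n\ge2$. By Remark~\ref{rmk:nonmixing}, a pair that is not mixing either commutes or consists of two traceless matrices. Conversely, commuting pairs are not mixing, and neither are noncommuting traceless pairs, because $VW-WV$ then anticommutes with $V$ and $W$. Time transfer at full speed is therefore attainable exactly when
\[
VW\ne WV\qquad\text{and}\qquad(\tr V,\tr W)\ne(0,0)\,.
\]
On any compact set of such pairs, and for every $s$, one qubit can be advanced by $ns$ steps in time $s+O(1)$ with probability at least $1-\varepsilon$, the others being restored exactly. If $V$ and $W$ are two different Pauli matrices, Proposition~\ref{prop:nonmixing} bounds the probability of the same task by $n^{-2}+o(1)$ as $s\to\infty$. A single qubit with these dynamics can nevertheless be rewound with high probability, by~\cite{tdn2}.
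\end{example}

\begin{example}[Qutrits with a double level]
Let $d=3$ and $m=1$. Let $V$ be the cyclic shift and let $W=\operatorname{diag}(1,1,\zeta)$, with $|\zeta|=1$ and $\zeta\ne1$. The two matrices generate $M_3(\C)$ and $\tr W\ne0$, so the pair is mixing. Here $D=5$ and $K=2$, and the attainable speeds are
\[
-\frac n4\ \le\ \rho\ \le\ \frac{n+2}3\,.
\]
If the double level is split by an arbitrarily small amount, this range becomes $-n/2\le\rho\le n$, which is all that~\eqref{eq:region} allows.
\end{example}

\end{document}
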